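# Sárközy's problems on monochromatic sums of primes and powers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $\mathcal D\subset\mathbb N$, let $s(\mathcal D,K)$ be the least $t$ such that, for every $K$-colouring of $\mathcal D$, every sufficiently large integer is a sum of at most $t$ elements of one colour. Repeated summands are allowed. Write $\mathcal N_k$ for the positive $k$-th powers and $\mathcal P_k$ for the $k$-th powers of primes. Sárközy [14] asked for the size of $s(\mathcal P_1,K)$ and $s(\mathcal N_2,K)$.

**Previous results.** For primes, the best known bounds were
$$(e^\gamma+o(1))K\log\log K\le s(\mathcal P_1,K)\ll K\log\log K,$$
due to Hegyvári and Hennecart [7] and to Ramana and Ramaré [12] respectively. For squares they were
$$K\exp\Big(\frac{(\log2+o(1))\log K}{\log\log K}\Big)\le s(\mathcal N_2,K)\le K\exp\Big(\frac{(3\log2+o(1))\log K}{\log\log K}\Big).$$
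The lower bound is from [7]. The upper bound is due to Prakash, Ramana and Ramaré [11], improving [7] and [1]. Mallesham, Prakash and Ramana [9] proved the same upper bound for $\mathcal P_2$, improving Chen [5].

**New results.** We solve both problems asymptotically, together with their analogues for all powers.

**Theorem 1.** $s(\mathcal P_1,K)=e^\gamma K\log\log K+o(K)$.

Fix $k\ge1$. Let $U(q)$ be the group of $k$-th powers of units modulo $q$. Let $\nu=2$ for odd $k$ and $\nu=1$ for even $k$, and put
$$R(q)=|U(q)|,\qquad L(x)=\max\{q:R(q)\le x\},\qquad F(x)=L(\nu x)/\nu .$$

**Theorem 2.** Let $0<\varepsilon<1$. For all sufficiently large $K$,
$$F(K-1)\le s(\mathcal P_k,K)\le(1+\varepsilon)F(K).$$
If $k\ge2$, then also
$$F((1-\varepsilon)K)\le s(\mathcal N_k,K)\le s(\mathcal P_k,K).$$

**Corollary 3.** Let $k\ge2$, and let $\mathcal D$ be $\mathcal N_k$ or $\mathcal P_k$.

(a) $s(\mathcal D,K)\asymp L(K)=K\exp\big((\log k+o(1))\log K/\log\log K\big)$.

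(b) As $t\to\infty$, the least $K$ with $s(\mathcal D,K)>t$ is asymptotic to $\nu^{-1}\min_{q>\nu t}R(q)$.

(c) Let $k=2$, and let $K_m$ be the product of $(p-1)/2$ over the first $m$ odd primes. For fixed $\varepsilon>0$, uniformly for $(1+\varepsilon)K_m\le K<K_{m+1}$,
$$s(\mathcal D,K)\sim 4e^\gamma\,2^mK\log\log K .$$

The main term in (c) doubles at each $K_m$. In the windows $K_m\le K<(1+\varepsilon)K_m$, our bounds give only that the ratio of the two sides lies between $\frac12-o(1)$ and $1+o(1)$.

**Method.** The starting point is the work of Banks, Güloğlu and Nevans [3] on sums of primes from a Beatty sequence. Such a sequence consists of the integers $x$ for which $\theta x$ lies in a given arc of $\mathbb R/\mathbb Z$. Its $t$-fold sums miss integers when the arc is shorter than $1/t$, and its primes can be counted by expanding the arc in a Fourier series.

We use this idea in reverse. Lemma 6 shows that short arcs are the only obstruction for an arbitrary dense colour class. Counting prime powers in such Beatty sets forces $\theta$ to be essentially rational, with a controlled denominator. The surviving frequencies then combine into a single congruence obstruction, whose cost we compute.

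**Notation.** Implied constants may depend on $k$. We write $hA$ for the $h$-fold sumset, $\|x\|$ for the distance to $\mathbb Z$, and $e(x)=e^{2\pi ix}$. Let $P_X$ be the set of primes in $(X/2,X]$, and let $\delta_X(\mathcal A)$ be the proportion of $p\in P_X$ with $p^k\in\mathcal A$.

**Classical inputs.** Besides the prime number theorem in progressions and standard sumset inequalities [15], we use the following.

**(A)** For each $\eta>0$ there is $Q$ such that, for large $X$, the inequality $|\sum_{p\in P_X}e(\theta p^k)|\ge\eta|P_X|$ implies $|\theta-b/q|\le QX^{-k}$ for some fraction with $q\le Q$. This combines the minor and major arc estimates of Vinogradov and Hua [8, Chs. VI–VII].

**(B)** If $h=2^k+1$, every integer has $O(X^{h-k}(\log X)^{-h})$ representations as $p_1^k+\dots+p_h^k$ with $p_i\in P_X$ [8, Theorem 11].

**(C)** Let $q$ be even, $(a,q)=1$, and $X$ large in terms of $q$. Let $r_j(m)$ count representations of $m$ as a sum of $j$ primes of $P_X$ congruent to $a \bmod q$. Then, with absolute constants,
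$$r_3(m)\ll \frac{qX^2}{(\varphi(q)\log X)^3},\qquad r_4(m)\gg\frac{qX^3}{(\varphi(q)\log X)^4}.$$
The first bound holds for all $m$, and the second for $m\equiv4a \pmod q$ in $[9X/4,15X/4]$. This is the dyadic form of the Goldbach–Vinogradov asymptotic formula in a fixed progression (see [17]).

**(D)** A nonzero integer that is a $k$-th power modulo all but finitely many primes has the form $b^k$, or $8\mid k$ and it has the form $2^{k/2}b^k$ (Trost [16]; Ankeny and Rogers [2]).

## 2. Power residues

Put $\rho(q)=q/R(q)$ and $\rho^*(y)=\max_{q\le y}\rho(q)$. Then $\rho(q)$ equals $q/\varphi(q)$ times the number of $k$-th roots of unity modulo $q$. So $\rho$ is multiplicative, and
$$\rho(p^f)=\gcd(k,p-1)\,\frac p{p-1}\le2k\qquad(p>k,\ f\ge1).$$
For $z>k$ put $D_z=\prod_{p\le z}p^{k+2}$. Since $\rho(p^f)$ is constant for $f\ge k+2$,
$$\rho(q)=\rho(\gcd(q,D_z))\prod_{p\mid q,\ p>z}\rho(p).\tag{1}$$
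In particular, if $\rho(q)\to\infty$ then the largest prime factor of $q$ tends to infinity. Also $\rho(D_z)\to\infty$ as $z\to\infty$.

For $k=1$ it is classical that
$$\rho^*(y)=e^\gamma\log\log y+o(1).\tag{2}$$
For $k\ge2$,
$$\log\rho^*(y)\sim \log k\,\log y/\log\log y.\tag{3}$$
The upper bound in (3) follows from $\rho(q)\le2k^{\omega(q)}q/\varphi(q)$. The lower bound follows by taking $q$ to be a product of the first primes congruent to $1 \bmod k$.

Thus $L(x)=x^{1+o(1)}$. Also $F(x)\ge L(x)$, because $R(2q)\le2R(q)$.

**Lemma 4.** As $x,y\to\infty$:

(a) $L(x)/x\sim\rho(L(x))\sim\rho^*(L(x))$.

(b) For fixed $r\ge1$, $(r-o(1))L(x)\le L(rx)\le(kr+o(1))L(x)$.

(c) For a fixed integer $E\ge1$ and all $q\le y$ coprime to $E$, we have $\rho(q)\le(2k/\rho(E)+o(1))\rho^*(y)$.

*Proof.* (a) Let $y=L(x)$. Let $\rho^*(y)$ be attained at $p^fq_1\le y$, where $p$ is the largest prime factor and $p\nmid q_1$. Then $y/q_1\ge p\to\infty$. Let $p'$ be the least prime exceeding $y/q_1$ with $p'\equiv1\pmod k$. The integer $q=p'q_1$ satisfies $y<q\sim y$ and $\rho(q)\ge(1-1/p)\rho^*(y)$. Therefore
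$$y/\rho^*(y)\le y/\rho(y)\le x<R(q)\le(1+o(1))\,y/\rho^*(y).$$

(b) The lower bound follows from (a). For the upper bound write $L(rx)=p^fq_1$ in the same way. Since $p\to\infty$, we have $R(q_1)\le rxk/(p-1)\le x$. So $\rho(L(rx))\le(k+o(1))\rho^*(L(x))$, and (a) applies.

(c) If $q$ has a prime factor $p>\max(E,k)$, replace its $p$-part by $E$. This gives $\rho(q)\rho(E)/(2k)\le\rho^*(y)$. Otherwise $\rho(q)$ is bounded, by (1). ∎

Call $(T,H)$ **admissible for $K$** if $T$ is a positive integer, $1\le H\le\sqrt{\log K}$, and every reduced fraction $b/q$ with $q>HT$ satisfies
$$\#\{u\in U(q):\|bu/q\|\le4/T\}<R(q)/K.\tag{4}$$

**Lemma 5.** (a) For $0<\varepsilon<1$ there is $H=H(k,\varepsilon)$ such that $(\lceil\varepsilon L(K)\rceil,H)$ is admissible for all large $K$.

(b) If $k=1$ and $C_2$ is a sufficiently large fixed integer, then $(C_2K,\sqrt{\log K})$ is admissible for all large $K$.

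*Proof.* Put $Y=q/T>H$. The elements $u$ counted in (4) give distinct integers $x\equiv bu\pmod q$ with $|x|\le4Y$. Let $\sigma$ be their number divided by $R(q)$.

(a) Take $H=D_z$, where $\rho(D_z)\ge40k^2/\varepsilon$. Let $p_1,\dots,p_l$ be the primes above $z$ that divide $q$. Take the largest $j\le l$ with
$$d=\gcd(q,D_z)\,p_1\cdots p_j\le Y,$$
and put $m=p_{j+2}\cdots p_l$, an empty product being $1$. Then $m\le T\le L(K)$ and $(m,D_z)=1$. By (1), $\rho(q)\le2k\rho(d)\rho(m)$.

The integers $x$ lie in $R(d)$ classes modulo $d$, so there are at most $9Y/\rho(d)$ of them. By Lemma 4(a) and (c),
$$\sigma\le\frac{9\rho(q)}{T\rho(d)}\le\frac{18k\rho(m)}{T}\le\Big(\frac{36k^2}{\varepsilon\rho(D_z)}+o(1)\Big)\frac1K<\frac1K.$$

(b) By the upper bound sieve [10, §3.2], the number of $|x|\le4Y$ coprime to $q$ is $\ll Y\prod_{p\mid q,\,p\le Y}(1-1/p)$. Hence
$$\sigma\ll T^{-1}\prod_{p\mid q,\ p>Y}(1-1/p)^{-1}.$$
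The product involves at most $\log q/\log Y\le1+\log T$ primes. Those above $\log T$ therefore have reciprocal sum $O(1)$. So do those in $(\sqrt{\log K},\log T]$, by Mertens' theorem, since $T\le K^2$. Thus $\sigma\ll1/T$ with an absolute constant. ∎

## 3. Beatty sets are the only obstruction

The Fourier part of the next proof uses ideas of Bogolyubov, Schoen, Green and Ruzsa [6], and Sanders [13]. The first part is an abelian case of the principle that small doubling persists at larger scales; compare [4].

**Lemma 6.** For each $d\ge1$ there is an integer $C$ with the following property. Let $A\subset\mathbb Z$ be finite with $0\in A$. Suppose that $|TA|\le T^d|hA|$ for some integers $T\ge16$ and $1\le h\le\sqrt T$. Put
$$\Gamma=\{\theta\in\mathbb R/\mathbb Z:\|\theta a\|\le1/T\text{ for all }a\in A\}.$$
Then $(CT)A$ contains a translate of $\{x\in\mathbb Z:\|\theta x\|\le1/C\text{ for all }\theta\in\Gamma\}$.

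*Proof.* **Growth.** One can double $h$ at least $\frac14\log_2T$ times without exceeding $T$. So some $S=jA$ with $2j\le T$ satisfies $|2S|\le\kappa|S|$, where $\kappa=2^{4d}$.

Choose a maximal $E\subset2S-S$ for which the sets $x+S$, $x\in E$, are disjoint. The Plünnecke–Ruzsa inequality gives $|E|\le|3S-S|/|S|\le\kappa^4$. Maximality gives $2S-S\subset E+S-S$, so by induction $mS-S\subset(m-1)E+S-S$.

Write each element of $E$ as $s+s'-s''$, and list all the terms used as $y_1,\dots,y_D\in S$, with $D=3|E|$. Then
$$mS\subset G_m+S-S,\qquad G_m=\Big\{\sum n_iy_i:|n_i|\le m\Big\}.$$

Put $\ell=\lceil T/j\rceil\ge2$ and $B=\ell S$, so that $TA\subset B\subset(2T)A$. Let $u=\lfloor(\ell-2)/D\rfloor+1\ge\ell/(2D)$, and let $G=\{\sum n_iy_i:0\le n_i<u\}$. Then $G+2S\subset B$, and $G_{m\ell}$ is covered by $(4Dm+1)^D$ translates of $G$. Ruzsa's triangle inequality gives
$$|G+S-S|\,|S|\le|G+2S|\,|2S|\le\kappa|B||S|.$$
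Hence, for some $M=M(d)$,
$$|mB|\le Mm^M|B|\qquad(m\ge1).\tag{5}$$

**Large Fourier coefficients.** Let $\mu$ be the uniform probability measure on $2B$, and put $\eta=1/(8M2^M)$. Suppose $|\hat\mu(\theta)|\ge1-\eta$. Then for some $\zeta$ of modulus one,
$$\sum_{x\in2B}|e(\theta x)-\zeta|^2\le2\eta|2B|.$$
For $b\in B$, both $B$ and $b+B$ lie in $2B$. The triangle inequality in $\ell^2(B)$ gives
$$|e(\theta b)-1|^2|B|\le8\eta|2B|\le|B|,$$
so $\|\theta b\|\le1/6$. In particular $\|i\theta a\|\le1/6$ for $a\in A$ and $1\le i\le T$. Induction on $i$ gives $\|i\theta a\|=i\|\theta a\|$ in this range. Thus $\theta\in\Gamma$.

**Conclusion.** Let $g$ be the $m$-fold convolution of $\mu$, and let $x_0$ maximise $g$. By (5), $g(x_0)\ge(M(2m)^M|B|)^{-1}$. If $\|\theta x\|\le1/C$ for all $\theta\in\Gamma$, then Parseval's identity gives
$$|g(x_0+x)-g(x_0)|\le\int_0^1|\hat\mu(\theta)|^m\,|e(\theta x)-1|\,d\theta\le\frac{2\pi/C+2(1-\eta)^{m-2}}{|2B|}.$$
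Choose $m$, and then $C\ge4m$, large in terms of $d$. The right side is then less than $g(x_0)$, so $x_0+x\in(2m)B\subset(CT)A$. ∎

**Lemma 7.** For each $K$ there is an integer $Q_0$ such that the following holds for large $X$. If $\|\theta p^k\|\le1/(4K)$ for a proportion at least $1/K$ of $p\in P_X$, then $\theta=b/q+\beta$ with $q\le Q_0$ and $|\beta|\le Q_0X^{-k}$.

*Proof.* The points $\theta p^k$ have discrepancy at least $1/(2K)$. By the Erdős–Turán inequality, $|\sum_{p\in P_X} e(m\theta p^k)|\gg_K|P_X|$ for some $1\le m\ll K$. Apply (A) to $m\theta$ and divide by $m$. ∎

## 4. The structure of a dense colour class

For a finite nonempty set $V$ of nonzero integers, let $\Delta(V)$ be the diameter of $V\cup\{0\}$. Note that $|V|\le\Delta(V)$.

**Proposition 8.** There are constants $C,C_1,K_0$, depending only on $k$, with the following property. Let $K\ge K_0$ be an integer, let $(T,H)$ be admissible for $K$ with $T\ge C_1K$, and let $\mathcal A\subset\mathcal P_k$. Let $n$ be large in terms of $\mathcal A,K,T$, and suppose that
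$$\delta_X(\mathcal A)\ge1/K,\qquad\text{where } X^k=n/(2CT).$$
Then there are a modulus $q\le L\big((4H+1)^{4H+1}K\big)$, a unit $c \bmod q$, and a set $V$ of nonzero integers coprime to $q$, such that:

(i) $\gcd V=1$, $\ \max_{v\in V}|v|\le\max(1,2q/T)$, and $R(q)\le K|V|$;

(ii) the elements $p^k\in\mathcal A$ with $p>Q_0$ occupy exactly the classes $cV \bmod q$, where $Q_0$ is as in Lemma 7;

(iii) each class modulo $q$ contains a sum of at most $q/\Delta(V)+O(K^{2/3})$ elements of $\mathcal A$, and this sum is bounded independently of $n$;

(iv) $n$ is a sum of at most $q/\Delta(V)+O(T)$ elements of $\mathcal A$.

*Proof.* Put $Q=Q_0!$ and $N=X^k$. Delete from $\mathcal A$ the elements not coprime to $Q$. Choose $Z$, independent of $n$, so that each class modulo $Q$ that meets $\mathcal A$ meets it in $[1,Z]$.

For $r\mid Q$ the numbers $p^k$ are equidistributed in $U(r)$. Since $n$ is large, it follows that
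$$|\mathcal A\bmod r|\ge R(r)/K\qquad(r\mid Q).\tag{6}$$

Let $A=\{0\}\cup(\mathcal A\cap[1,N])$, and fix $a_1\in A$ with $a_1>N/2^k$. With $h=2^k+1$, (B) gives $|hA|\gg N/K^h$. Hence $|TA|\le TN+1\le T^{h+2}|hA|$. Let $C$ and $\Gamma$ be given by Lemma 6 with $d=h+2$.

**Step 1: the frequencies are essentially rational.** Put
$$\Gamma'=\{\xi\in Q^{-1}\mathbb Z/\mathbb Z:\|\xi a\|\le2/T\text{ for all }a\in\mathcal A\}.$$
Let $\theta\in\Gamma$. By Lemma 7, $\theta=\xi+\beta$ with $Q\xi\in\mathbb Z$ and $|\beta|\le Q_0/N$. Replacing $a\in\mathcal A$ by a congruent element of $\mathcal A\cap[1,Z]$, we get
$$\|\xi a\|\le1/T+Q_0Z/N\le2/T.$$
So $\xi\in\Gamma'$, and $\|\beta a\|\le3/T$ for all $a\in A$.

Suppose $|\beta|N\ge1/2$. The $y\in[1/2,1]$ with $\|\beta Ny^k\|\le3/T$ then form $O(Q_0)$ intervals of total length $O(1/T)$. The prime number theorem gives $\delta_X(\mathcal A)\ll1/T$, which is false if $C_1$ is large.

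Thus $|\beta|N<1/2$. Taking $a=a_1$ now gives $|\beta|N\le3\cdot2^k/T\le1/C$.

Let $q$ be the least common multiple of the denominators of the elements of $\Gamma'$. By Lemma 6 there is $x_0$ with
$$x_0+(q\mathbb Z\cap[-N,N])\subset(CT)A.\tag{7}$$
In particular $0\le x_0\le CTN=n/2$.

**Step 2: the size of $q$.** By (6) and admissibility, every element of $\Gamma'-\Gamma'$ has denominator at most $HT$. As $(a_1,Q)=1$, the points $\xi a_1$ for $\xi\in\Gamma'$ are $1/(HT)$-separated. They lie in an arc of length $4/T$, so $|\Gamma'|\le4H+1$.

Modulo the denominator of any $\xi\in\Gamma'$, the set $\mathcal A$ occupies at most $4H+1$ classes. Hence $|\mathcal A\bmod q|\le(4H+1)^{4H+1}$, and (6) gives the stated bound on $q$.

Since $H\le\sqrt{\log K}$, we have $q\le K^{1+o(1)}$. We may therefore assume that $8q<T^2$ and that $W:=\max(1,2q/T)\le K^{1/3}$.

**Step 3: the frequencies combine into one.** If $q=1$, take $V=\{1\}$. Otherwise write $\xi=b_\xi/q$ for $\xi\in\Gamma'$, and define $v_\xi:\mathcal A\to\mathbb Z$ by
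$$v_\xi(a)\equiv b_\xi a\pmod q,\qquad|v_\xi(a)|\le2q/T.$$
Each determinant $v_\xi(a)v_{\xi'}(a')-v_\xi(a')v_{\xi'}(a)$ is divisible by $q$ and has absolute value at most $8q^2/T^2<q$. So all these determinants vanish.

The functions $v_\xi$ are thus proportional, and not all zero. Hence $v_\xi=c_\xi v$ with $c_\xi\in\mathbb Z$, where $v:\mathcal A\to\mathbb Z$ satisfies $|v|\le2q/T$ and its values have greatest common divisor $1$.

By the definition of $q$, there are integers $m_\xi$ with $\sum m_\xi b_\xi\equiv1\pmod q$. Put $c=\sum m_\xi c_\xi$. Then
$$a\equiv c\,v(a)\pmod q\qquad(a\in\mathcal A).$$
So $c$ and all the $v(a)$ are units modulo $q$. Taking $V=v(\mathcal A)$ and using (6), we obtain (i) and (ii).

**Step 4: counting summands.** Changing the signs of $c$ and $V$ if necessary, assume $v_+=\max V>0$. Put $v_-=\min(V\cup\{0\})$ and $\Delta=v_+-v_-$.

Since $\gcd V=1$, each class modulo $v_+$ contains a sum of fewer than $v_+$ elements of $V$. Such a sum has absolute value at most $W^2$. Adding copies of $v_+$, we see that each integer in $[W^2,W^2+\Delta]$ is a sum of $O(W^2)$ elements of $V$.

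The sums of exactly $m=\lfloor q/\Delta\rfloor$ terms from $\{v_-,v_+\}$ form a progression with $m+1$ terms and difference $\Delta$. So $(m+1)\Delta>q$ consecutive integers are sums of at most $m+O(W^2)$ elements of $V$. Multiplying by $c$ and taking representatives in $\mathcal A\cap[1,Z]$ proves (iii).

Finally, write $n-x_0=ja_1+y$ with $0\le y<a_1$. Then $0\le j\le2^{k+1}CT$. Let $w\equiv y\pmod q$ be a sum given by (iii). Since $|y-w|\le N$, (7) shows that $x_0+y-w\in(CT)A$. The identity
$$n=(x_0+y-w)+ja_1+w$$
proves (iv). ∎

## 5. Proof of Theorem 2

Restricting a colouring shows that $s(\mathcal N_k,K)\le s(\mathcal P_k,K)$.

### The upper bound

Fix $0<\eta<1$. Take $T=\lceil\eta L(K)\rceil$ and $H=H(k,\eta)$ from Lemma 5(a). For large $K$ we have $T\ge C_1K$, because $L(K)/K\to\infty$.

For each large $n$, some colour has $\delta_X\ge1/K$, and we apply Proposition 8 to it. Lemma 4(b) gives $q\ll_\eta L(K)$. So by (i), $V$ belongs to a finite family depending only on $k$ and $\eta$. We claim that for each fixed $V$,
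$$q/\Delta(V)\le(1+o(1))F(K).\tag{8}$$
By (iv) this gives $s(\mathcal P_k,K)\le(1+O(\eta)+o(1))F(K)$, which suffices.

Put $r=|V|$, so that $q\le L(rK)$. If $r=1$, or if $k$ is odd and $V=\{1,-1\}$, then (8) is immediate. Exclude these cases. By (ii), $v(v')^{k-1}$ is a $k$-th power modulo $q$ for all $v,v'\in V$.

**Case 1: some $v(v')^{k-1}$ is not a $k$-th power modulo infinitely many primes.** These primes $p$ do not divide $q$, and they satisfy $\rho(p)\ge2$. Let $E$ be a product of enough of them that $\rho(E)\ge2k^2r$. By Lemma 4,
$$q\le rK\rho(q)\le\big(2k/\rho(E)+o(1)\big)L(rK)\le(1+o(1))L(K).$$

**Case 2: otherwise.** Put $k'=k/2$ if $8\mid k$, and $k'=k$ if not. By (D) and $\gcd V=1$, every $|v|$ is a perfect $k'$-th power. If $k$ is even, (D) also shows that all elements of $V$ have the same sign. We check that $\Delta(V)\ge kr$.

- For $k=1$ this always holds.
- For even $k$ we have $\Delta(V)\ge r^{k'}\ge2^{k'-1}r\ge kr$.
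- For odd $k\ge3$, let $V$ have $r_+$ positive and $r_-$ negative elements. Then $\Delta(V)\ge r_+^k+r_-^k$. The quantity $u^k-ku$ equals $0$ at $u=0$, equals $1-k$ at $u=1$, and is at least $k-1$ for $u\ge2$. This suffices unless $r_+=r_-=1$. In that case $V\ne\{1,-1\}$ gives $\Delta(V)\ge2^k+1\ge2k$.

Lemma 4(b) now gives $q/\Delta(V)\le L(rK)/(kr)\le(1+o(1))L(K)$. Since $L\le F$, this proves (8).

### The lower bound for $\mathcal P_k$

We colour by residue classes, as in [7]. Let $q=L(\nu(K-1))$, and give the finitely many $p^k$ with $p\mid q$ one colour.

For even $k$, colour the other elements by their class in $U(q)$. A large multiple of $q$ then needs at least $q$ summands.

For odd $k$, colour them by the pair $\pm u\subset U(q)$, using $R(q)/2$ colours. Here $q$ is even, because $R(2m)=R(m)$ for odd $m$. A large $n\equiv q/2\pmod q$ needs at least $q/2$ summands.

### The lower bound for $\mathcal N_k$, $k\ge2$

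Powers that are not coprime to the modulus now matter. To deal with them we let the modulus depend on the colour.

Put $x=(1-\varepsilon)K$, $q=L(\nu x)$ and $\eta=\varepsilon/4$. Fix $z$ so that the product $E$ of the primes in $(\max(k,2/\eta),z]$ has $\rho(E)>3k$. By Lemma 4(a) and (c), for large $K$ some prime $\ell\mid E$ divides $q$. Write
$$d=\gcd(q,D_z)=d_1\ell^f,\qquad\ell\nmid d_1.$$
Let $p$ be the largest prime factor of $q$, and let $g$ be the product of the primes in $(z,p)$ that divide $q$. Put $y=q/(dg)$. Then $y\ge p\to\infty$.

Let $I=[(1-\eta)d,d)$ for even $k$, and $I=[(1-\eta)d/2,(1+\eta)d/2)$ for odd $k$. Its length $\eta d$ is at least $2d_1$. So for each $u\in U(d)$ there is an integer $j_u\in I$ with $j_ugu\equiv1\pmod{d_1}$ and $\ell\nmid j_u$.

Since $kd$ is bounded, there is a prime $p_u\in[(1+2\eta)y,(1+3\eta)y]$ with
$$p_u\equiv1\pmod{kd_1},\qquad j_ugp_uu\equiv1\pmod{\ell^f}.$$
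Thus $j_ugp_uu\equiv1\pmod d$. Put $q_u=dgp_u$. By (1), $\rho(q_u)\ge(1-1/p)\rho(q)$. So for large $K$,
$$q_u\ge(1+2\eta)q,\qquad R(q_u)\le(1+4\eta)\nu x.$$

Let $S$ be the set of primes dividing some $q_u$, so that $|S|=o(K)$. Let $U'=U(d)$ for even $k$. For odd $k$, let $U'$ be a set of representatives of $U(d)/\{\pm1\}$. Colour $a\in\mathcal N_k$ as follows.

- If a prime of $S$ divides $a$, its colour is the least such prime.
- Otherwise choose the sign for which $\pm a\equiv u\pmod d$ with $u\in U'$, always taking $+$ for even $k$. The colour is $(u,\ \pm a\bmod q_u)$.

The number of colours is at most
$$|S|+\sum_{u\in U'}R(q_u)/R(d)\le o(K)+(1-\varepsilon^2)K\le K.$$

Take any positive $n$ with $n\equiv1\pmod d$ and $n\equiv\pi\pmod{\pi^2}$ for every prime $\pi\in S$ not dividing $d$. No colour of the first kind represents $n$, because $\pi^k\nmid n$ for all $\pi\in S$.

Suppose $n$ is a sum of $t$ elements of colour $(u,c)$. Then $n\equiv t'c\pmod{q_u}$, where $t'=t$ for even $k$ and $|t'|\le t$ for odd $k$. Since $gp_u\mid n$, we have $t'=gp_uj$, and reduction modulo $d$ gives $j\equiv j_u\pmod d$. Hence $|j|\ge(1-\eta)d/\nu$, and
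$$t\ge(1-\eta)q_u/\nu\ge q/\nu=F(x).\qquad∎$$

### Proof of Corollary 3

Part (a) follows from Theorem 2, Lemma 4 and (3).

For (b), Lemma 4(b) places $s(\mathcal D,K)$ between $F((1-\varepsilon)K)$ and $F((1+2\varepsilon)K)$ for large $K$. Moreover, $F(x)>t$ exactly when $x\ge\nu^{-1}\min_{q>\nu t}R(q)$.

For (c), let $q_m$ be $8$ times the product of the first $m$ odd primes, so that $R(q_m)=K_m$. If $K_m\le x<K_{m+1}$, then $L(x)\ge q_m$ and $L(x)$ has at most $m$ odd prime factors. Thus $\rho(L(x))\le\rho(q_m)\le\rho^*(L(x))$. Lemma 4(a) and Mertens' theorem give
$$L(x)\sim x\rho(q_m)\sim4e^\gamma2^mx\log\log x.$$
Now apply Theorem 2 with arbitrarily small $\varepsilon$. ∎

## 6. Proof of Theorem 1

Let $k=1$ and $\lambda=e^\gamma\log\log K$.

**Lower bound.** By (2) there is $P\le K/\log K$ with $\rho(P)=\lambda+o(1)$. Since $\varphi(Pm)\le m\varphi(P)$,
$$s(\mathcal P_1,K)\ge L(K-1)\ge P\lfloor(K-1)/\varphi(P)\rfloor=\lambda K+o(K).$$

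**Upper bound.** Fix $\varepsilon>0$ and put $t=(\lambda+\varepsilon)K$. Suppose that $K$ is large and that, for some colouring $\mathcal A_1,\dots,\mathcal A_K$, infinitely many $n$ are not monochromatic sums of at most $t$ primes. Take such an $n$, large in terms of the colouring. Below, $o(\cdot)$ refers to $K\to\infty$.

We use Proposition 8, with the admissible pairs of Lemma 5(b) and $C_2\ge C_1$, for two values of its parameter: $2K$ and $J=\lfloor K/\sqrt\lambda\rfloor$. Let $X_0$ and $X_1$ be the corresponding scales. Every resulting modulus is at most $K^{1+o(1)}$, so by (2),
$$\rho(q),\ \rho(2q)\le\lambda+o(1).\tag{9}$$

**Step 1: most colours are dense at $X_0$.** Call colour $i$ *heavy* if $\delta_{X_0}(\mathcal A_i)\ge1/(2K)$, and *light* otherwise. For a heavy colour take $q_i$ and $V_i$ from Proposition 8, and write $\Delta_i=\Delta(V_i)$ and $\mu_i=|V_i|/\varphi(q_i)$.

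By (iv), $q_i/\Delta_i\ge t-O(K)$. Therefore
$$K\mu_i=\frac{\rho(q_i)}{\lambda}\cdot\frac{|V_i|}{\Delta_i}\cdot\frac{\lambda K\Delta_i}{q_i}\le1+O(1/\lambda).\tag{10}$$
By (ii) and the prime number theorem in progressions,
$$\delta_X(\mathcal A_i)\le\mu_i+K^{-3}\qquad(X=X_0,X_1).\tag{11}$$
The densities at $X_0$ sum to $1$. Hence only $O(K/\lambda)$ colours are light.

**Step 2: most colours nearly fill a residue class at $X_1$.** No colour has $\delta_{X_1}\ge1/J$. Otherwise (i), (iv) and (9) would represent $n$ with $O(J\lambda)<t$ summands. So the light colours have total density $O(\lambda^{-1/2})$ at $X_1$.

By (10) and (11), all but $O(K\lambda^{-1/4})$ colours are therefore heavy and satisfy
$$\delta_{X_1}(\mathcal A_i)\ge(1-\lambda^{-1/4})/K.$$
Call these colours *full*.

For a full colour, $K\mu_i=1+o(1)$. Each of the three factors in (10) is at most $1+o(1)$, so each equals $1+o(1)$. Then $q_i$ is even, since otherwise $\rho(2q_i)=2\rho(q_i)$ would contradict (9).

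So $V_i$ consists of odd integers, and $|V_i|\le\Delta_i/2+1$. As $|V_i|/\Delta_i=1+o(1)$, this forces $\Delta_i\le2$ and $V_i\subset\{1,-1\}$. Consequently $\mathcal A_i$ contains all but a proportion $o(1)$ of the primes of $P_{X_1}$ in some reduced class $a \bmod q_i$.

**Step 3: a better count for full colours.** By (C), the representations counted by $r_4(m)$ that use a prime outside $\mathcal A_i$ form a proportion $o(1)$ of the total. So every $m\equiv4a\pmod{q_i}$ in $[9X_1/4,15X_1/4]$ is a sum of four elements of $\mathcal A_i$.

Take $a_1\in\mathcal A_i\cap P_{X_1}$, and $j\ge0$ with $n-ja_1\in[5X_1/2,7X_1/2]$. Then $j\ll J=o(K)$. By (iii) there is a sum $w$ of at most $q_i/\Delta_i+o(K)$ elements of $\mathcal A_i$, bounded independently of $n$, with
$$n-ja_1-w\equiv4a\pmod{q_i}.$$
Hence $n$ is a sum of at most $q_i/\Delta_i+o(K)$ elements of $\mathcal A_i$. It follows that $q_i/\Delta_i\ge t-o(K)$. For full colours, (10) thus improves to
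$$K\mu_i\le\frac{\lambda+o(1)}{\lambda+\varepsilon-o(1)}\le1-\frac{\varepsilon}{2\lambda}.$$

Each of the other $o(K)$ colours has density at most $(1+O(1/\lambda))/K$ at $X_0$. Summing all the densities at $X_0$ gives
$$1\le1-\frac{\varepsilon}{2\lambda}+o(1/\lambda),$$
a contradiction for large $K$. ∎
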